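\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,times}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{COROL}[THEOREM]{Corollary}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROP}[THEOREM]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[THEOREM]{Definition}
\theoremstyle{remark}
\newtheorem{REMARK}[THEOREM]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
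\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Unidirectional Euler Alignment in mass coordinates]{Wellposedness of the Unidirectional Euler Alignment System: \\ A Short Proof in Mass Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the global wellposedness theorem of Adeleke and Leslie for unidirectional entropic solutions of the pressureless Euler Alignment system, with measure-valued density and a bounded or weakly singular communication protocol. When the mass on each horizontal slice is labeled by its quantile, the entropy inequalities reduce to three moment conditions on one bounded function. Stability then follows by differentiating a convex function of the difference of two solutions. The resulting estimate makes the sticky particle approximations a Cauchy sequence, and this gives existence. We use no doubling of variables, no BV chain rule, and no theory of maximal monotone operators. The argument also improves the theorem: the estimate for H\"older perturbations of the flux holds for weakly singular protocols, and without an exponential factor.
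\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

The subject of this paper is the pressureless Euler Alignment system for flows parallel to a fixed axis. With $\bm{x}=(x,y)\in\R\times\R^{d-1}$ and velocity $(u,0,\ldots,0)$, it reads
\begin{equation}\label{e:EA}
\left\{
\begin{aligned}
\p_t\rho+\p_x(\rho u)&=0,\\
\p_t(\rho u)+\p_x(\rho u^2)&=\rho\int_{\R^d}\phi(\bm{x}-\bm{x}')\big(u(\bm{x}')-u(\bm{x})\big)\,\rho(\dd\bm{x}').
\end{aligned}
\right.
\end{equation}
The density $\rho(t)$ is a probability measure. The \emph{communication protocol} $\phi\ge0$ is even and may be weakly singular at the origin. Smooth solutions can break down in finite time, and a selection principle is needed to continue them uniquely.

Adeleke and Leslie \cite{AL} recently supplied such a principle. In terms of $\Phi(x,y)=\int_0^x\phi(\xi,y)\,\dd\xi$, the system \eqref{e:EA} is formally equivalent to
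\begin{equation}\label{e:EApsi}
\p_t\rho+\p_x(\rho u)=0,\qquad \p_t(\rho\psi)+\p_x(\rho\psi u)=0,\qquad \psi=u+\Phi*\rho.
\end{equation}
No mass passes between the slices $\R\times\{y\}$, so the $y$-marginal $\nu$ of $\rho$ is constant in time. The distribution functions $M(\cdot,y,t)$ of the conditional measures on the slices obey the coupled balance laws
\begin{equation}\label{e:SB}
\p_tM+\p_x\big(A(M,y)\big)=B\,\p_xM,\qquad B=\Phi*(\nu\,\p_xM),
\end{equation}
where the flux $A$ is built from the initial data. The main theorem of \cite{AL} states that \eqref{e:SB} has a unique entropy solution, which is stable with respect to $(M^0,A,\nu)$, is a limit of sticky particle dynamics, and generates a weak solution of \eqref{e:EA}. Our purpose is to give a simpler proof.

\subsection{Main results and contributions}

Let $m\mapsto X(m,y,t)$ be the quantile function of $M(\cdot,y,t)$. Let $r=\p_tX-\p_mA+B(X,y,t)$ be the amount by which $X$ fails to follow the characteristics of \eqref{e:SB}. Proposition \ref{p:equiv} shows that $M$ is an entropy solution exactly when $X$ is Lipschitz in time and, on almost every slice at almost every time,
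\begin{equation}\label{e:N}
\int_0^1r\,\dd m=0,\qquad \int_0^1rX\,\dd m=0,\qquad \int_\alpha^1r\,\dd m\ge0\quad\text{for all }\alpha\in[0,1].
\end{equation}
Each part of the theorem is a short consequence of \eqref{e:N}.

\subsubsection{Uniqueness and stability}
Theorem \ref{t:stab} contains both stability estimates of \cite[Theorem 2.1]{AL}. There they come from doubling of variables, followed by two separate analyses of the nonlocal term. In mass coordinates that term has a sign after one symmetrization, and both estimates follow from one inequality. In the first, the $L^1$ norm of $\p_m(A-\wt A)$ replaces its $L^\infty$ norm. The second no longer requires $\phi$ to be bounded.

\subsubsection{Existence and sticky particle approximation}
Theorem \ref{t:exist} recovers \cite[Theorems 3.1 and 3.14]{AL}. Every bounded function is an $L^1$ limit of step functions, so the improved first estimate shows that the particle approximations are Cauchy. One limit thus replaces the two successive compactness arguments of \cite{AL} and the auxiliary equation with frozen drift.

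\subsubsection{Entropic solutions of \eqref{e:EA}}
Theorem \ref{t:EA} recovers \cite[Theorem 4.2 and Corollary 4.5]{AL}. The weak formulations follow by integrating in time along the curves $t\mapsto X(m,y,t)$, with no regularization of $\phi$.

\medskip
These three theorems make up the wellposedness theorem of \cite{AL}, under the same or weaker hypotheses. Their proofs use only Peano's existence theorem and standard real analysis. Section \ref{s:rates} records a rate of convergence as a by-product. We do not revisit the flocking results of \cite{AL}, which are separate from wellposedness.

\subsection{Background: scalar balance laws; gradient flows in mass coordinates}

Brenier and Grenier \cite{BG} reduced the 1D pressureless Euler system to a scalar conservation law and showed that sticky particles produce its entropy solutions. Leslie and Tan extended this to alignment \cite{LT}, and later to alignment with a Poisson force \cite{LT2}. Their uniqueness proofs, like that of \cite{AL}, follow Kru\v zkov \cite{K}. From \cite{AL} we take the formulation of the problem, the comparison of solutions through a coupling of their transverse measures (see also \cite{PP}), the averaging over transverse cubes, and the symmetrized product used at the end of Section \ref{s:EA}. We use none of the results of that paper.

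Quantile functions are also a well-established tool. Bolley, Brenier, and Loeper \cite{BBL} proved Wasserstein contraction for monotone entropy solutions, and Brenier \cite{B} recast Kru\v zkov's theory as a monotone evolution in $L^2$. Natile and Savar\'e \cite{NS} described sticky particles as a gradient flow in the cone of nondecreasing functions, and used stability in $L^p$ to show that particle approximations are Cauchy. The conditions \eqref{e:N} are a form of their description of the normal cone. Equivalence between such flows and entropy solutions was proved for other 1D models in \cite{BCDP}, through particle approximations, and in \cite{CG}, through the Rankine--Hugoniot and Oleinik conditions.

The work closest to ours in method is Galtung's \cite{G}. He constructs an $L^2$ gradient flow for the 1D Euler Alignment system using Br\'ezis's theory, observes that the alignment term is monotone, and shows that the flow yields an entropy solution and is a limit of sticky particles. What we add is a direct proof that \emph{every} entropy solution of \eqref{e:SB} satisfies \eqref{e:N}, together with $L^1$ estimates that hold across different transverse measures and for H\"older perturbations of the flux. Two further devices are classical. Testing with a monotone truncation is standard in the $L^1$ theory of accretive operators \cite{BS}. Optimizing over a smoothing parameter is due in this context to Bouchut and Perthame \cite{BP}, and is also used in \cite{AL}.

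\subsection{Weak formulations, entropy solutions, and standing assumptions}

We work with the following hypotheses.
\begin{enumerate}[label=(H\arabic*)]
\item $\Phi$ is Borel and bounded on compact sets, $\Phi(-x,-y)=-\Phi(x,y)$, and each $\Phi(\cdot,y)$ is continuous and nondecreasing with $\Phi(0,y)=0$.
\item $|\Phi(x,y)-\Phi(x,\wt y)|\le(|x|+1)\,\omega(|y-\wt y|)$, where $\omega$ is continuous, nondecreasing, and concave, with $\omega(0)=0$.
\item $\Phi(x,y)=\int_0^x\phi(\xi,y)\,\dd\xi$, where $\phi\ge0$ is even, is Lipschitz on $\{|\bm{x}|\ge\e\}$ for each $\e>0$, and satisfies $\phi(\bm{x})\le\overline\phi(|\bm{x}|)$ for some nonincreasing $\overline\phi\in L^1_\loc([0,\infty))$.
\end{enumerate}
Hypothesis (H3) implies (H1) and (H2). For the latter, split the integral at $|\xi|=\e$ and take $\omega(s)=\inf_{\e>0}\big(2\int_0^\e\overline\phi+\ell_\e s\big)$, where $\ell_\e$ is the Lipschitz constant of $\phi$ on $\{|\bm{x}|\ge\e\}$.

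The solution concepts are those of \cite{AL}. We write $\cP_c$ for the compactly supported probability measures, and call $M:\R\to[0,1]$ a \emph{distribution function on $[-R,R]$} if it is nondecreasing, equals $0$ for $x<-R$, and equals $1$ for $x>R$.

\begin{DEF}
A triple $(M^0,A,\nu)$ is \emph{admissible} if $\nu\in\cP_c(\R^{d-1})$, the functions $M^0$ and $A:[0,1]\times\R^{d-1}\to\R$ are Borel, and there are constants $R^0,L$ such that for $\nu$-a.e.\ $y$ the function $M^0(\cdot,y)$ is a distribution function on $[-R^0,R^0]$ and $A(\cdot,y)$ is $L$-Lipschitz with $A(0,y)=0$.
\end{DEF}

\begin{DEF}\label{d:entropy}
An \emph{entropy solution} of \eqref{e:SB} on $[0,T)$ is a function $M\in C([0,T);L^1_\loc(\dd x\otimes\nu))$ with $M(0)=M^0$ and the following two properties. First, for some $R$, every $t$, and $\nu$-a.e.\ $y$, the function $M(\cdot,y,t)$ is a distribution function on $[-R,R]$. Second,
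\[
\cE_\alpha(\zeta):=\int_0^T\!\!\!\iint\Big[|M-\alpha|\,\p_t\zeta+\sgn(M-\alpha)\big(A(M,y)-A(\alpha,y)\big)\p_x\zeta+\zeta B\,\p_x|M-\alpha|\Big]\dd x\,\nu(\dd y)\,\dd t\ge0
\]
for all $\alpha\in[0,1]$ and all nonnegative $\zeta\in C_c^\infty(\R^d\times(0,T))$.
\end{DEF}

Values of $\alpha$ outside $[0,1]$ would only repeat the inequalities for $\alpha=0$ and $\alpha=1$.

\begin{DEF}
Let $\rho\in C([0,T);\cP_c(\R^d))$ and $u\in L^\infty(\rho\,\dd t)$, with $\rho(t)\wsto\rho^0$ and $\rho u(t)\wsto\rho^0u^0$ as $t\to0+$. The pair $(\rho,u)$ is a \emph{weak solution of \eqref{e:EApsi}} if \eqref{e:EApsi} holds in distributions. It is a \emph{weak solution of \eqref{e:EA}} if the continuity equation holds in distributions and, for all $\zeta\in C_c^\infty(\R^d\times(0,T))$,
\begin{equation}\label{e:mom}
\int_0^T\!\!\!\int(\p_t\zeta+u\,\p_x\zeta)\,u\,\dd\rho\,\dd t
=\frac12\int_0^T\!\!\!\iint\phi(\bm{x}-\bm{x}')\big(u(\bm{x})-u(\bm{x}')\big)\big(\zeta(\bm{x})-\zeta(\bm{x}')\big)\,\rho(\dd\bm{x})\rho(\dd\bm{x}')\,\dd t.
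\end{equation}
The integrand on the right is zero when $\bm{x}=\bm{x}'$.
\end{DEF}

\subsection{Notation and preliminaries on quantile functions}

We write $f_\sharp\mu$ for a pushforward, $W_1$ for the Wasserstein-1 distance, and a dot for $\p_t$. The H\"older seminorm of order $\gamma\in[0,1]$ on $[0,1]$ is $[f]_\gamma$; thus $[f]_0$ is the oscillation and $[f]_1$ the Lipschitz constant.

Distribution functions are taken right-continuous. The \emph{quantile function} of $M$ is $X(m)=\inf\{x:M(x)\ge m\}$, for $m\in(0,1)$. Since $X(m)\le x$ if and only if $m\le M(x)$, every Lipschitz function $f$ on $[0,1]$ satisfies
\begin{equation}\label{e:layer}
f(M(x))=f(0)+\int_0^1\p_mf(m)\,1_{\{X(m)\le x\}}\,\dd m,\qquad\text{hence}\qquad \p_x\big(f(M)\big)=X_\sharp(\p_mf\,\dd m).
\end{equation}
Computing the area between two graphs in two ways gives
\begin{equation}\label{e:isom}
\|M-\wt M\|_{L^1(\R)}=\|X-\wt X\|_{L^1(0,1)}.
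\end{equation}
This quantity is also the $W_1$ distance between $\p_xM$ and $\p_x\wt M$.

We apply these facts on each slice. A \emph{label} is a point $(m,y)$ of $\Omega=(0,1)\times\R^{d-1}$, which carries the probability measure $\lambda=\dd m\otimes\nu$. A prime always means evaluation at a second label $(m',y')$. Put
\[
a=\p_mA,\qquad F=B(X,y,t)=\int_\Omega\Phi(X-X',y-y')\,\dd\lambda'.
\]
If $|X|\le R$, then $|a-F|\le V$, where $V=L+\sup\{|\Phi(x,y-y')|:|x|\le2R,\ y,y'\in\supp\nu\}$. By \eqref{e:layer},
\begin{equation}\label{e:push}
\p_xM=X_\sharp\,\dd m,\qquad \p_x\big(A(M,y)\big)-B\,\p_xM=X_\sharp\big((a-F)\,\dd m\big).
\end{equation}
As in \cite{AL}, the symbol $-\p_tM(t)$ at a fixed time denotes the second of these measures.

\section{Uniqueness and stability of entropy solutions}

\begin{THEOREM}\label{t:stab}
Let $M$ and $\wt M$ be entropy solutions on $[0,T)$ for admissible triples $(M^0,A,\nu)$ and $(\wt M^0,\wt A,\wt\nu)$, with a common constant $R$. Let $\pi$ be any coupling of $\nu$ and $\wt\nu$. Assume \textup{(H1)}, and assume \textup{(H2)} unless $\pi$ is concentrated on the diagonal. Set
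\begin{align*}
\cD(t)&=\int\|M(\cdot,y,t)-\wt M(\cdot,\wt y,t)\|_{L^1(\R)}\,\dd\pi,&
\cW&=(2R+1)\,\omega\Big(\int|y-\wt y|\,\dd\pi\Big),\\
\cA_*&=\int\|a(\cdot,y)-\wt a(\cdot,\wt y)\|_{L^1(0,1)}\,\dd\pi,&
\cA_\gamma&=\int[A(\cdot,y)-\wt A(\cdot,\wt y)]_\gamma\,\dd\pi,
\end{align*}
with $\cW=0$ in the diagonal case. Then the following hold for $0\le s\le t<T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\cD(t)\le\cD(s)+(t-s)(\cA_*+2\cW)$. In particular, an admissible triple has at most one entropy solution.
\item For every $\gamma\in[0,1)$,
\[
\cD(t)\le\cD(s)+4\Big(R^{1-\gamma}(t-s)\cA_\gamma\Big)^{\frac1{2-\gamma}}+2(t-s)(\cA_\gamma+\cW).
\]
\end{enumerate}
\end{THEOREM}

Since $\cA_*\le\cA_1$, choosing an optimal coupling gives both parts of \cite[Theorem 2.1]{AL}. We rewrite the entropy condition in Section \ref{ss:mass}, prove one inequality in Section \ref{ss:basic}, and deduce (a) and (b) in Section \ref{ss:two}.

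\subsection{The entropy condition in mass coordinates}\label{ss:mass}

\begin{DEF}
A \emph{Lagrangian solution} is a bounded Borel function $X$ on $\Omega\times[0,T)$ with the following properties. It is nondecreasing in $m$ and Lipschitz in $t$, uniformly in the label. At $t=0$ it agrees $\lambda$-a.e.\ with the quantile function $X^0$ of $M^0$. Finally, $r=\dot X-a+F$ satisfies \eqref{e:N} for $(\nu\otimes\dd t)$-a.e.\ $(y,t)$.
\end{DEF}

We draw all consequences of \eqref{e:N} from the next lemma.

\begin{LEMMA}\label{l:test}
Let $X,r,w$ be bounded measurable functions on $(0,1)$, and suppose \eqref{e:N} holds. If $w+cX$ is nondecreasing for some constant $c$, then $\int_0^1rw\,\dd m\ge0$.
\end{LEMMA}

\begin{proof}
Put $Y=w+cX$. Then $Y(m)=Y(0+)+\int_{(0,1)}1_{\{m>\alpha\}}\,\dd Y(\alpha)$ for a.e.\ $m$, so
\[
\int_0^1rw\,\dd m=\int_0^1rY\,\dd m=\int_{(0,1)}\Big(\int_\alpha^1r\,\dd m\Big)\dd Y(\alpha)\ge0.\qedhere
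\]
\end{proof}

\begin{PROP}\label{p:equiv}
Assume \textup{(H1)}. A function $M$ is an entropy solution if and only if its quantile function $X$ agrees, $\lambda$-a.e.\ at each time, with a Lagrangian solution.
\end{PROP}

\begin{proof}
By \eqref{e:isom}, the initial conditions correspond, as does continuity in time with values in $L^1$. Boundedness of $X$ corresponds to the existence of $R$.

\emph{Step 1: For an entropy solution, $X$ is Lipschitz in time.} Since $\cE_1=-\cE_0$, both vanish, so \eqref{e:SB} holds in distributions. By \eqref{e:push}, the distributions $(V\p_x\pm\p_t)(M\nu)$ are nonnegative. Hence $M(x+Vt,y,t)$ is nondecreasing in $t$ and $M(x-Vt,y,t)$ is nonincreasing in $t$, as continuous curves in $L^1_\loc(\dd x\otimes\nu)$. For $s<t$ this gives
\[
M(x-V(t-s),y,s)\le M(x,y,t)\le M(x+V(t-s),y,s)\qquad(\dd x\otimes\nu)\text{-a.e.}
\]
Equivalently, $|X(m,y,t)-X(m,y,s)|\le V(t-s)$ for $\nu$-a.e.\ $y$ and all $m$. Set $X=0$ on one null set of slices that serves for all rational $s,t$, and extend from rational times by continuity. This produces a version of $X$ that is nondecreasing in $m$ and $V$-Lipschitz in $t$.

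\emph{Step 2: An identity.} Suppose $X$ is Lipschitz in time. We claim that
\begin{equation}\label{e:identity}
\cE_\alpha(\zeta)=\int_0^T\!\!\!\int_\Omega\sgn(m-\alpha)\,\zeta(X,y,t)\,r\,\dd\lambda\,\dd t.
\end{equation}
Apply \eqref{e:layer} to $|m-\alpha|$ and to $\sgn(m-\alpha)(A(m,y)-A(\alpha,y))$, whose derivatives are $\sgn(m-\alpha)$ and $\sgn(m-\alpha)\,a$. The three terms of $\cE_\alpha(\zeta)$ become the integrals, against $\sgn(m-\alpha)\,\dd\lambda\,\dd t$, of
\[
\int_X^\infty\p_t\zeta\,\dd x,\qquad-\zeta(X,y,t)\,a,\qquad\zeta(X,y,t)\,F.
\]
The first of these differs from $\zeta(X,y,t)\dot X$ by $\frac{\dd}{\dd t}\int_X^\infty\zeta\,\dd x$, which integrates to zero in time. This proves \eqref{e:identity}.

\emph{Step 3: Conclusion.} Let $M$ be an entropy solution. Use \eqref{e:identity} with test functions equal to $\chi(y,t)$ or $x\chi(y,t)$ for $|x|\le R$. Since $\cE_0$ vanishes on all test functions, $\int_0^1r\,\dd m=\int_0^1rX\,\dd m=0$ for a.e.\ $(y,t)$. Taking $\chi\ge0$ in $\cE_\alpha\ge0$ then gives $2\int_\alpha^1r\,\dd m=\int_0^1\sgn(m-\alpha)\,r\,\dd m\ge0$ for a.e.\ $(y,t)$. This holds simultaneously for all rational $\alpha$, and hence for all $\alpha$.

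Conversely, let $X$ be a Lagrangian solution, let $\zeta\ge0$, and put $w=\sgn(m-\alpha)\,\zeta(X,y,t)$. With $c=\|\p_x\zeta\|_\infty$, the function $w+cX$ is nondecreasing on each side of $m=\alpha$ and jumps upward there. Lemma \ref{l:test} and \eqref{e:identity} give $\cE_\alpha(\zeta)\ge0$.
\end{proof}

\subsection{The basic inequality}\label{ss:basic}

Let $X$ and $\wt X$ be the Lagrangian solutions that correspond to $M$ and $\wt M$. We regard both as functions of $(m,y,\wt y)$ and integrate against $\Lambda=\dd m\otimes\pi$. Put $D=X(m,y,t)-\wt X(m,\wt y,t)$, so that $\cD=\int|D|\,\dd\Lambda$ by \eqref{e:isom}. For $\Delta>0$, define
\[
\beta(z)=\max\{-1,\min\{1,z/\Delta\}\},\qquad H(z)=\int_0^z\beta.
\]
Then $|z|-\Delta/2\le H(z)\le|z|$, and for a.e.\ $t$,
\begin{equation}\label{e:ddt}
\frac{\dd}{\dd t}\int H(D)\,\dd\Lambda=\int\beta(D)(r-\wt r)\,\dd\Lambda-\int\beta(D)(F-\wt F)\,\dd\Lambda+\int\beta(D)(a-\wt a)\,\dd\Lambda.
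\end{equation}

The first term on the right is nonpositive. Indeed, $X/\Delta-\beta(X-\wt X)$ and $\wt X/\Delta+\beta(X-\wt X)$ are nondecreasing in each of $X$ and $\wt X$, and therefore in $m$. Lemma \ref{l:test} gives $\int_0^1\beta(D)\,r\,\dd m\le0\le\int_0^1\beta(D)\,\wt r\,\dd m$ for $\pi$-a.e.\ $(y,\wt y)$.

For the second term, write $F-\wt F=\int(K_1+K_2)\,\dd\Lambda'$, where
\begin{align*}
K_1&=\Phi(X-X',y-y')-\Phi(\wt X-\wt X',y-y'),\\
K_2&=\Phi(\wt X-\wt X',y-y')-\Phi(\wt X-\wt X',\wt y-\wt y').
\end{align*}
By (H1), $K_1$ changes sign when the two labels are exchanged, and $K_1(D-D')\ge0$. Thus
\[
\iint\beta(D)K_1\,\dd\Lambda'\dd\Lambda=\frac12\iint\big(\beta(D)-\beta(D')\big)K_1\,\dd\Lambda'\dd\Lambda\ge0.
\]
In the diagonal case $K_2=0$. Otherwise, (H2) and Jensen's inequality give $\iint|K_2|\,\dd\Lambda'\dd\Lambda\le2\cW$, because the concave function $\omega$ is subadditive. Integrating \eqref{e:ddt} in time, we obtain
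\begin{equation}\label{e:basic}
\cD(t)\le\cD(s)+\frac\Delta2+\int_s^t\!\!\int\beta(D)(a-\wt a)\,\dd\Lambda\,\dd\tau+2(t-s)\cW.
\end{equation}

\subsection{The two stability estimates}\label{ss:two}

For (a), use $|\beta|\le1$ in \eqref{e:basic} and let $\Delta\to0$. Uniqueness follows by taking equal triples and the diagonal coupling.

For (b), fix an integer $N\ge1$ and take $\Delta=4R/N$. As a function of $m$, $\beta(D)$ then has total variation at most $4R/\Delta=N$. Let $f=A(\cdot,y)-\wt A(\cdot,\wt y)$, and let $f_N$ be its piecewise linear interpolant at the points $i/N$. Then $|\p_mf_N|\le N^{1-\gamma}[f]_\gamma$ and $|f-f_N|\le N^{-\gamma}[f]_\gamma$, and $f-f_N$ vanishes at $0$ and $1$. Integration by parts gives
\[
\int_0^1\beta(D)\,\p_mf\,\dd m=\int_0^1\beta(D)\,\p_mf_N\,\dd m-\int_{(0,1)}(f-f_N)\,\dd\big(\beta(D)\big)\le2N^{1-\gamma}[f]_\gamma.
\]
So \eqref{e:basic} becomes
\[
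\cD(t)\le\cD(s)+\frac{2R}N+2(t-s)\big(N^{1-\gamma}\cA_\gamma+\cW\big).
\]
If $(t-s)\cA_\gamma=0$, let $N\to\infty$. Otherwise take $N=\lceil\kappa\rceil$, where $\kappa^{2-\gamma}=R/((t-s)\cA_\gamma)$. Since $1/N\le1/\kappa$ and $N^{1-\gamma}\le1+\kappa^{1-\gamma}$, estimate (b) follows. \qed

\section{Existence and sticky particle approximation of entropy solutions}\label{s:exist}

Sticky particle solutions are defined in Section \ref{ss:sticky}.

\begin{THEOREM}\label{t:exist}
Assume \textup{(H1)} and \textup{(H2)}, and fix $T>0$. Every admissible triple $(M^0,A,\nu)$ has a unique entropy solution $M$ on $[0,T)$. Moreover, there are finite-valued Borel maps $\sigma_k$ with $\|\sigma_k-\id\|_{L^\infty(\nu)}\to0$, and sticky particle solutions $M_k$ with transverse measures $\nu_k=(\sigma_k)_\sharp\nu$, such that
\begin{gather}
\sup_{t<T}\|M_k(\cdot,\sigma_k(y),t)-M(\cdot,y,t)\|_{L^1(\R)}\to0\quad\text{for $\nu$-a.e.\ $y$ and in $L^1(\nu)$},\label{e:conv1}\\
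\nu_k\,\p_tM_k(t)\wsto\nu\,\p_tM(t)\quad\text{for every }t\in[0,T).\label{e:conv2}
\end{gather}
If $\nu$ has finite support, then \textup{(H2)} is not needed and one may take $\nu_k=\nu$.
\end{THEOREM}

By uniqueness, the solutions for different $T$ fit together into a global one.

\subsection{Sticky particle solutions}\label{ss:sticky}

Call an admissible triple \emph{discrete} if $\nu$ has finite support and, on each slice, $X^0$ takes finitely many values and $a$ is constant on each level set of $X^0$. We evolve $X$ as a step function. A \emph{cluster} is a set of labels $J_i\times\{y_i\}$, where $J_i$ is a maximal interval on which $X(\cdot,y_i,t)$ has a constant value $x_i$. Let $\mu_i$ be its $\lambda$-measure and $\psi_i$ the mean of $a(\cdot,y_i)$ over $J_i$. The clusters move according to
\begin{equation}\label{e:ODE}
\dot x_i=\psi_i-\sum_j\mu_j\,\Phi(x_i-x_j,y_i-y_j),
\end{equation}
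and clusters that meet on a slice are merged into one.

These are the sticky particle Cucker--Smale dynamics of \cite{LT,AL}. Under (H3), differentiating \eqref{e:ODE} gives the Cucker--Smale equations. The sum in \eqref{e:ODE} equals $F$, which is continuous in time and takes one value at a given point. So averaging the $\psi_i$ at a collision amounts to conservation of momentum.

\begin{LEMMA}\label{l:sticky}
Assume \textup{(H1)}. For a discrete triple, these dynamics exist for all time, satisfy $|X|\le R^0+Lt$, and define a Lagrangian solution on every $[0,T)$.
\end{LEMMA}

\begin{proof}
Peano's theorem provides a local solution of \eqref{e:ODE}. Since $\Phi(x,\cdot)\ge0$ for $x\ge0$, a cluster with maximal $x_i$ has $\dot x_i\le\psi_i\le L$. Likewise, one with minimal $x_i$ has $\dot x_i\ge-L$. This proves the bound on $X$. The solution therefore continues, in class $C^1$, up to the next collision, and there are finitely many collisions because each reduces the number of clusters. On $[0,T)$ we have $|\dot X|\le V$.

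As in \cite{BG}, we claim that the graph of $A(\cdot,y_i)$ over $J_i$ lies on or above its chord, whose slope is $\psi_i$. Initially the two coincide. Suppose that cluster $i$ collides with its right neighbor $j$. The gap $x_j-x_i$ is positive before the collision and zero at it, so its left derivative at that instant is nonpositive. By \eqref{e:ODE}, this derivative equals $\psi_j-\psi_i$. Hence the chords of the clusters that merge at one point form a concave polygonal line, which lies above the chord of the merged cluster. The claim follows by induction.

On $J_i$, the function $X$ is constant and $r=\psi_i-a$ has mean zero. This gives the two equalities in \eqref{e:N}. If $\alpha\in J_i$ and $m_+=\sup J_i$, then the claim gives
\[
\int_\alpha^1r\,\dd m=\int_\alpha^{m_+}(\psi_i-a)\,\dd m=A(\alpha,y_i)-\big[A(m_+,y_i)-\psi_i\,(m_+-\alpha)\big]\ge0.\qedhere
\]
\end{proof}

By Proposition \ref{p:equiv} and Theorem \ref{t:stab}, the corresponding $M$ is the unique entropy solution of the discrete triple. We call it a \emph{sticky particle solution}.

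\subsection{Construction of general entropy solutions}\label{ss:general}

\begin{proof}[Proof of Theorem \ref{t:exist}]
\emph{Step 1: Discretization.} Choose $N_k\to\infty$ and $h_k\to0$. Divide $(0,1)$ into $N_k$ equal intervals and $\R^{d-1}$ into half-open cubes of diameter $h_k$, and ignore the cubes of $\nu$-measure zero. Let $\sigma_k$ send each remaining cube $Q$ to one point of $Q\cap\supp\nu$. Let $E_k$ denote averaging with respect to $\lambda$ over each \emph{cell}, that is, each product of an interval and a cube. The operators $E_k$ are contractions of $L^1(\lambda)$ that converge to the identity on uniformly continuous functions, and hence on all of $L^1(\lambda)$. Therefore
\[
X_k^0:=E_k(X^0+m/N_k)\to X^0,\qquad a_k:=E_ka\to a\qquad\text{in }L^1(\lambda).
\]
The term $m/N_k$ makes $X_k^0$ increase strictly from one interval to the next. Thus $X_k^0$ and $a_k$ define a discrete triple with transverse measure $\nu_k$. Let $X_k$, $F_k$, and $r_k$ denote the functions associated with its sticky particle solution, evaluated at $(m,\sigma_k(y),t)$. They are functions on $\Omega\times[0,T)$. By Lemma \ref{l:sticky}, $|X_k|\le R:=R^0+1+LT$ and $|\dot X_k|\le V$, with $V$ independent of $k$.

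\emph{Step 2: Convergence.} Theorem \ref{t:stab}(a), with the coupling $(\sigma_k,\sigma_l)_\sharp\nu$, gives
\[
\|X_k(t)-X_l(t)\|_{L^1(\lambda)}\le\|X_k^0-X_l^0\|_{L^1(\lambda)}+T\|a_k-a_l\|_{L^1(\lambda)}+2T(2R+1)\,\omega(h_k+h_l).
\]
So $(X_k(t))$ is Cauchy in $L^1(\lambda)$. Pass to a subsequence that converges $\lambda$-a.e.\ at every rational time, and put $X=\limsup_kX_k$. This function is bounded, Borel, nondecreasing in $m$, and $V$-Lipschitz in $t$, and $X(0)=X^0$ a.e. By the common Lipschitz bound,
\begin{equation}\label{e:unif}
\sup_{t<T}|X_k-X|\to0\qquad\lambda\text{-a.e.}
\end{equation}
Next, $F_k=\int\Phi(X_k-X_k',\sigma_k(y)-\sigma_k(y'))\,\dd\lambda'$. By (H2), removing $\sigma_k$ from this formula changes it by at most $(2R+1)\omega(2h_k)$. Continuity of $\Phi$ in $x$ and bounded convergence then give $F_k(t)\to F(t)$, $\lambda$-a.e., for every $t$.

\emph{Step 3: The limit is a solution.} The derivatives $\dot X_k$ are uniformly bounded, so $\dot X_k\wsto\dot X$, and hence $r_k\wsto r=\dot X-a+F$, in $L^\infty(\lambda\otimes\dd t)$. Since $X_k\to X$ boundedly and a.e., also $r_kX_k\wsto rX$. Multiply the conditions \eqref{e:N} for $X_k$ by a bounded Borel function $\chi(y,t)\ge0$, integrate, and let $k\to\infty$. We obtain \eqref{e:N} for $X$ at a.e.\ $(y,t)$, first for rational $\alpha$ and then for all $\alpha$. By Proposition \ref{p:equiv}, the corresponding $M$ is an entropy solution. It is unique by Theorem \ref{t:stab}.

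The convergence \eqref{e:conv1} follows from \eqref{e:unif} and \eqref{e:isom}. By \eqref{e:push}, we have
\[
-\nu_k\,\p_tM_k(t)=(X_k,\sigma_k)_\sharp\big((a_k-F_k)\lambda\big)\wsto(X,y)_\sharp\big((a-F)\lambda\big)=-\nu\,\p_tM(t),
\]
which is \eqref{e:conv2}. Finally, if $\nu$ has finite support, then $\sigma_k=\id$ on $\supp\nu$ for large $k$, and (H2) is never used.
\end{proof}

\section{Recovery of the unidirectional Euler Alignment system}\label{s:EA}

\subsection{The entropic selection principle}

\begin{DEF}[\cite{AL}]\label{d:select}
Given $\rho^0\in\cP_c(\R^d)$ and $u^0\in L^\infty(\rho^0)$, disintegrate $\rho^0=\rho^0_y(\dd x)\,\nu(\dd y)$. Let $M^0(\cdot,y)$ and $X^0(\cdot,y)$ be the distribution and quantile functions of $\rho_y^0$. Put $\psi^0=u^0+\Phi*\rho^0$ and $A(m,y)=\int_0^m\psi^0(X^0(n,y),y)\,\dd n$, and let $M$ be the entropy solution for $(M^0,A,\nu)$. The \emph{entropic solution} $(\rho,u)$ is defined by $\rho(t)=\nu\,\p_xM(t)$ and $\rho u(t)=-\nu\,\p_tM(t)$.
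\end{DEF}

\begin{THEOREM}\label{t:EA}
Assume \textup{(H1)} and \textup{(H2)}, and let $(\rho,u)$ be the entropic solution on $[0,T)$ with data $(\rho^0,u^0)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The pair $(\rho,u)$ is a weak solution of \eqref{e:EApsi}.
\item Under \textup{(H3)}, it is also a weak solution of \eqref{e:EA}.
\item If $\rho^0$ is a finite sum of atoms, then $\rho=\sum_i\mu_i\delta_{(x_i,y_i)}$ and $\rho u=\sum_i\mu_i\dot x_i(t+)\,\delta_{(x_i,y_i)}$, where the atoms follow the dynamics of Section \ref{ss:sticky}. For general data, there are solutions $(\rho_k,u_k)$ of this form such that $\sup_{t<T}W_1(\rho_k(t),\rho(t))\to0$ and $\rho_ku_k(t)\wsto\rho u(t)$ for every $t\in[0,T)$.
\end{enumerate}
\end{THEOREM}

\subsection{Verification of the weak formulations}

Let $X$ be the Lagrangian solution and put $\bX=(X,y)$. By \eqref{e:push} and the identity $F=(\Phi*\rho)(\bX)$,
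\begin{equation}\label{e:rep}
\rho=\bX_\sharp\lambda,\qquad\rho u=\bX_\sharp\big((a-F)\lambda\big),\qquad\rho\psi=\bX_\sharp(a\lambda).
\end{equation}
In particular $u$ is well defined and $|u|\le V$. We take it jointly Borel in $(\bm{x},t)$, as we may by differentiating along dyadic cubes. Since $X$ and $F$ are continuous in $t$, the measures \eqref{e:rep} are weak-$*$ continuous on $[0,T)$. At $t=0$ we have $a-F=u^0(\bX)$, so the initial data are attained.

\medskip
\emph{Step 1: $\dot X=u(\bX,t)$ almost everywhere.} Fix $(y,t)$, with $t>0$, such that \eqref{e:N} holds, $\dot X$ exists for a.e.\ $m$, and $X_\sharp((a-F)\,\dd m)=u(\cdot,y,t)\,X_\sharp\dd m$. Almost every $(y,t)$ qualifies. Lemma \ref{l:test}, with $w=\pm g(X)$ for Lipschitz $g$, shows that $X_\sharp(r\,\dd m)=0$. Hence
\[
X_\sharp(\dot X\,\dd m)=u(\cdot,y,t)\,X_\sharp\dd m.
\]
It remains to see that $\dot X$ is a function of $X$. If two labels $m<m'$ have the same position at time $t$, then the nonnegative function $X(m',y,\cdot)-X(m,y,\cdot)$ has an interior minimum at $t$. The two velocities therefore agree whenever they exist. Thus $\dot X$ is a.e.\ constant on each of the countably many intervals on which $X$ is constant, and $X$ is injective elsewhere. So $\dot X=v(X)$ a.e.\ for a Borel function $v$, and the last display forces $v(X)=u(X,y,t)$ a.e.

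\medskip
\emph{Step 2: Proof of \textup{(a)}.} Let $\zeta\in C_c^\infty(\R^d\times(0,T))$ and put $Z=\zeta(\bX,t)$. By Step 1,
\[
\dot Z=(\p_t\zeta+u\,\p_x\zeta)(\bX,t)\quad\text{a.e.},\qquad\text{while}\qquad\int_0^T\dot Z\,\dd t=0\quad\text{for every label}.
\]
Integrating against $\lambda$ and against $a\lambda$, and using \eqref{e:rep}, gives the two equations in \eqref{e:EApsi}.

\medskip
\emph{Step 3: Proof of \textup{(b)}.} By Step 2 and the oddness of $\Phi$, the left side of \eqref{e:mom} equals
\begin{equation}\label{e:sym}
\int_0^T\!\!\!\int\dot Z\,(a-F)\,\dd\lambda\,\dd t=-\int_0^T\!\!\!\int\dot ZF\,\dd\lambda\,\dd t=-\frac12\iint\!\!\int_0^T(\dot Z-\dot Z')\,\Phi(\bX-\bX')\,\dd t\,\dd\lambda'\dd\lambda.
\end{equation}
Fix two labels and consider $\Theta(t)=(Z-Z')\,\Phi(\bX-\bX')$. On the open set $U=\{t\in(0,T):\bX\ne\bX'\}$, this function is locally Lipschitz, with
\[
\dot\Theta=(\dot Z-\dot Z')\,\Phi(\bX-\bX')+(Z-Z')\,\phi(\bX-\bX')\,(\dot X-\dot X').
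\]
Both terms are bounded, uniformly in the labels, because $|Z-Z'|\le\|\nabla\zeta\|_\infty|\bX-\bX'|$ and $|\bm{x}|\,\phi(\bm{x})\le\int_0^{|\bm{x}|}\overline\phi$. Also, $\Theta$ tends to zero at both ends of each component of $U$. Hence $\int_U\dot\Theta\,\dd t=0$. Since $\Phi(\bX-\bX')=0$ outside $U$, the right side of \eqref{e:sym} equals
\[
\frac12\iint\!\!\int_U\phi(\bX-\bX')\,(\dot X-\dot X')\,(Z-Z')\,\dd t\,\dd\lambda'\dd\lambda.
\]
By Step 1, this is the right side of \eqref{e:mom}.

\medskip
\emph{Step 4: Proof of \textup{(c)}.} Finitely atomic data give a discrete triple, so the first assertion follows from Lemma \ref{l:sticky}, uniqueness, and \eqref{e:rep}. Conversely, every discrete triple arises from atomic data, with the initial velocities given by \eqref{e:ODE}. Take $(\rho_k,u_k)$ to correspond to the solutions $M_k$ of Theorem \ref{t:exist}. The momenta converge by \eqref{e:conv2}. The densities converge by \eqref{e:conv1}, since $\rho_k=(X_k,\sigma_k)_\sharp\lambda$ and therefore
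\begin{equation}\label{e:W1}
W_1(\rho_k(t),\rho(t))\le\|X_k(t)-X(t)\|_{L^1(\lambda)}+h_k.
\end{equation}
This completes the proof of Theorem \ref{t:EA}. \qed

\section{A rate of convergence for the sticky particle approximation}\label{s:rates}

Theorem \ref{t:stab}(a) measures $a-\wt a$ in $L^1$, so the jumps that vacuum creates in $X^0$ do not obstruct a rate of convergence.

\begin{COROL}\label{c:rate}
In the setting of Theorem \ref{t:EA}, suppose there are $\delta_1,\delta_2,\theta\in(0,1]$ such that $\omega(s)\le Cs^{\delta_2}$ for $s\le1$, and
\[
|\psi^0(x,y)-\psi^0(\wt x,\wt y)|\le C\big(|x-\wt x|^{\delta_1}+|y-\wt y|^{\delta_2}\big),\qquad W_1(\rho^0_y,\rho^0_{\wt y})\le C|y-\wt y|^\theta
\]
on sets of full $\rho^0$-measure and full $\nu$-measure, respectively. Let $\rho_{N,h}$ be the approximation of Section \ref{ss:general} with $N$ intervals and cubes of diameter $h\le1$. It has $O(Nh^{1-d})$ atoms, and
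\[
\sup_{t<T}W_1(\rho_{N,h}(t),\rho(t))\le C_T\big(N^{-\delta_1}+h^{\min\{\theta\delta_1,\delta_2\}}\big).
\]
\end{COROL}

\begin{proof}
Draw $(m,y)$ from $\lambda$, and then draw $(m',y')$ from $\lambda$ conditioned on the cell of $(m,y)$. Write $\langle\cdot\rangle$ for the expectation and $E$ for averaging over cells, so that $\|f-Ef\|_{L^1(\lambda)}\le\langle|f-f'|\rangle$. We compare the two labels through $(m',y)$. Monotonicity in $m$ gives $\langle|X^0(m,y)-X^0(m',y)|\rangle\le2R^0/N$. Since $m'$ is uniform and independent of $(y,y')$, \eqref{e:isom} gives $\langle|X^0(m',y)-X^0(m',y')|\rangle\le Ch^\theta$. By Jensen's inequality,
\[
\|X^0-EX^0\|_{L^1(\lambda)}\le C(N^{-1}+h^\theta),\qquad\|a-Ea\|_{L^1(\lambda)}\le C\big((N^{-1}+h^\theta)^{\delta_1}+h^{\delta_2}\big).
\]
Now apply Theorem \ref{t:stab}(a) with the coupling $(\id,\sigma)_\sharp\nu$, where $\sigma$ is the map from Section \ref{ss:general}, and use \eqref{e:W1}.
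\end{proof}

\begin{REMARK}
In the notation of \cite{AL}, Theorem 5.1 of that paper falls under Corollary \ref{c:rate} with $\theta=\alpha$ and $\delta_i=\min\{\beta_i,1-s\}$, and we obtain the same exponent. Theorem 5.2 there falls under it with $\theta=\alpha$ and $\delta_i=\beta_i$. In that case the same number of particles gives the same rate, and a larger $N$ removes the factor $1/(2-\gamma)$ from the exponent.
\end{REMARK}

\begin{thebibliography}{99}

\bibitem{AL}
Joshua O. Adeleke and Trevor M. Leslie.
\newblock Unidirectional entropic solutions of the pressureless Euler Alignment system.
\newblock {\em arXiv:2606.11159}, 2026.

\bibitem{BBL}
Fran\c{c}ois Bolley, Yann Brenier, and Gr\'egoire Loeper.
\newblock Contractive metrics for scalar conservation laws.
\newblock {\em J. Hyperbolic Differ. Equ.}, 2(1):91--107, 2005.

\bibitem{BCDP}
Giovanni A. Bonaschi, Jos\'e A. Carrillo, Marco Di~Francesco, and Mark A. Peletier.
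\newblock Equivalence of gradient flows and entropy solutions for singular nonlocal interaction equations in 1D.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 21(2):414--441, 2015.

\bibitem{BP}
Fran\c{c}ois Bouchut and Beno\^{\i}t Perthame.
\newblock Kru\v{z}kov's estimates for scalar conservation laws revisited.
\newblock {\em Trans. Amer. Math. Soc.}, 350(7):2847--2870, 1998.

\bibitem{B}
Yann Brenier.
\newblock $L^2$ formulation of multidimensional scalar conservation laws.
\newblock {\em Arch. Ration. Mech. Anal.}, 193(1):1--19, 2009.

\bibitem{BG}
Yann Brenier and Emmanuel Grenier.
\newblock Sticky particles and scalar conservation laws.
\newblock {\em SIAM J. Numer. Anal.}, 35(6):2317--2328, 1998.

\bibitem{BS}
Ha\"{\i}m Br\'ezis and Walter A. Strauss.
\newblock Semi-linear second-order elliptic equations in $L^1$.
\newblock {\em J. Math. Soc. Japan}, 25:565--590, 1973.

\bibitem{CG}
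Jos\'e A. Carrillo and Sondre Tesdal Galtung.
\newblock Equivalence of entropy solutions and gradient flows for pressureless 1D Euler systems.
\newblock {\em arXiv:2312.04932}, 2023.

\bibitem{G}
Sondre Tesdal Galtung.
\newblock The sticky particle dynamics of the 1D pressureless Euler-alignment system as a gradient flow.
\newblock {\em Appl. Math. Optim.}, 91(2):Paper No. 27, 2025.

\bibitem{K}
S. N. Kru\v{z}kov.
\newblock First order quasilinear equations with several independent variables.
\newblock {\em Mat. Sb. (N.S.)}, 81(123):228--255, 1970.

\bibitem{LT}
Trevor M. Leslie and Changhui Tan.
\newblock Sticky particle Cucker--Smale dynamics and the entropic selection principle for the 1D Euler-alignment system.
\newblock {\em Comm. Partial Differential Equations}, 48(5):753--791, 2023.

\bibitem{LT2}
Trevor M. Leslie and Changhui Tan.
\newblock Entropic solutions to the 1D pressureless Euler system with nonlocal interactions.
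\newblock {\em arXiv:2606.04785}, 2026.

\bibitem{NS}
Luca Natile and Giuseppe Savar\'e.
\newblock A Wasserstein approach to the one-dimensional sticky particle system.
\newblock {\em SIAM J. Math. Anal.}, 41(4):1340--1365, 2009.

\bibitem{PP}
Jan Peszek and David Poyato.
\newblock Heterogeneous gradient flows in the topology of fibered optimal transport.
\newblock {\em Calc. Var. Partial Differential Equations}, 62(9):Paper No. 258, 2023.

\end{thebibliography}

\end{document}
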